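\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lrs}{\textsc{lrs}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Khintchine Law for the Positivity of\\ Linear Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
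Positivity is now known to be decidable for linear recurrence sequences with simple characteristic roots. In the presence of repeated roots it is open from order six onwards. We attach to a sequence of any order a computable exponent $\kappa$, which measures how fast a certain region of a torus shrinks. Our main result is that if the arguments of the characteristic roots are allowed to vary, all other data being fixed, then for almost every choice the sequence has finitely many negative terms exactly when $\kappa>1$. Otherwise we count these terms asymptotically. Thus Ultimate Positivity is decidable for almost all arguments, at every order and for all multiplicities. We conjecture, but do not prove, that algebraic roots are never exceptional. Under this conjecture Ultimate Positivity is decidable for all rational sequences. Under its effective form so are Positivity and the model checking of arbitrary linear loops against temporal formulas without ``until''. We verify the criterion unconditionally in several ranges of $\kappa$, and show that the underlying zero--one law fails for conditions relating two positions.
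\end{abstract}

\section{Introduction}

The \emph{Positivity Problem} asks whether all terms of a linear recurrence sequence (\lrs) are nonnegative, and the \emph{Ultimate Positivity Problem} asks whether all but finitely many are. These are the simplest safety and persistence questions about a linear loop. For \emph{simple} \lrs, whose characteristic roots are not repeated, both are now settled. Ouaknine and Worrell~\cite{OW14b} decided Ultimate Positivity, and Almagor, Karimov, Kelmendi, Ouaknine and Worrell~\cite{AKKOW} extended this to all prefix-independent $\omega$-regular properties. In December 2026 the effective form of Vojta's inequality~\cite{Vojta} led to decision procedures for Positivity of simple \lrs~\cite{Anon,HJ} and for the Skolem Problem in general~\cite{Anon,Kra}.

The case of repeated roots remains. Here both problems are decidable up to order five, and a procedure for order six would compute Diophantine constants about which almost nothing is known~\cite{OW14a}. As far as we are aware, not even a candidate algorithm has been proposed for arbitrary order.

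To see the difficulty, let $\lambda_1=(3+4\ii)/5$, $\lambda_2=(5+12\ii)/13$ and $\lambda_3=(8+15\ii)/17$. For $d\le3$ consider the loop
\[
\mathbf{while}\ \mathrm{true}\ \mathbf{do}\quad
(c,x_1,\ldots,x_d)\leftarrow(c+1,\lambda_1x_1,\ldots,\lambda_dx_d),
\]
started from $(0,1,\ldots,1)$, each $x_j$ standing for two rational variables. The assertion $c\sum_j|x_j-1|^2\ge2$ holds after $n$ steps if and only if
\begin{equation}\label{eq:example}
u_n=n\sum_{j=1}^d(1-\re\lambda_j^n)-1
\end{equation}
is nonnegative. A violation is a visit of $(\lambda_1^n,\ldots,\lambda_d^n)$ to a ball of radius about $\sqrt{2/n}$. The orbit is dense in the torus, but the ball shrinks, so density decides nothing. The volume of the ball has order $n^{-d/2}$. One may therefore guess that there are infinitely many violations for $d\le2$ and finitely many for $d=3$.

In general the ball is replaced by a semi-algebraic region that may be curved, thin in some directions, and moving. Let $\T$ be the unit circle. Along suitable arithmetic progressions every \lrs{} has the form $U(n,\lambda)$, where
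\begin{equation}\label{eq:template}
U(n,z)=\sum_{k=1}^K\rho_k^n\,F_k(n,z_1^n,\ldots,z_d^n).
\end{equation}
Here the $\rho_k$ are positive, the $F_k$ are Laurent polynomials, and $\lambda\in\T^d$ has algebraic, multiplicatively independent coordinates. We call $U$ a \emph{template} and $\lambda$ a \emph{rotation}. Our first main result says that the guess is right for every template and almost every rotation, and that it can be evaluated by an algorithm.

\begin{thm}\label{th:main}
Given a template $U$ of dimension $d$, one can compute $\kappa=\kappa(U)\in\Q_{\ge0}\cup\{\infty\}$ with the following property. For almost every $z\in\T^d$, the number of $n\le N$ with $U(n,z)<0$ is, as $N\to\infty$,
\[
\begin{cases}
\text{bounded}&\text{if }\kappa>1,\\
\sim c\,(\log N)^{b+1}&\text{if }\kappa=1,\\
\sim c\,N^{1-\kappa}(\log N)^b&\text{if }\kappa<1,
\end{cases}
\]
where $c>0$ and $b\in\{0,\ldots,d\}$ depend only on $U$.
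\end{thm}

Only the rotation is random here. The coefficients are arbitrary, and in particular they may sit exactly on the boundary of the positive cone, where the hard instances of~\cite{OW14a} lie. For~\eqref{eq:example} we have $\kappa=d/2$.

Algebraic points form a null set, so Theorem~\ref{th:main} does not by itself speak about any one rational sequence. Lang~\cite{Lang} proposed that numbers such as logarithms of algebraic numbers behave, in Diophantine approximation, like almost all numbers. Conjecture~\ref{conj} is the instance of this principle that we need. It gives our second main result.

\begin{thm}\label{th:cond}
If Conjecture~\ref{conj} holds, then Ultimate Positivity is decidable for all rational \lrs. If its effective form holds, then so is Positivity.
\end{thm}

We emphasise that we fall short of unconditional decidability. The conjecture is strong: it implies, for instance, that $\arg(\lambda_1)/2\pi$ has unbounded partial quotients, which is an open problem. By~\cite{OW14a}, any solution has to deal with questions of that kind. What we can prove for the true rotation is the following.

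\begin{thm}\label{th:alg}
Let $\lambda\in\T^d$ have algebraic, multiplicatively independent coordinates. One can compute $\kappa_0>0$ such that, for every template $U$ of dimension $d$:
\begin{enumerate}
\item[(i)] if $\kappa(U)=\infty$, then $U(n,\lambda)\ge0$ for all large $n$;
\item[(ii)] if $\kappa(U)<\kappa_0$, then the asymptotic formula of Theorem~\ref{th:main} holds for $z=\lambda$;
\item[(iii)] if $d=1$ and $\kappa(U)\le1/2$, then $U(n,\lambda)<0$ for infinitely many $n$.
\end{enumerate}
\end{thm}

A simple \lrs{} has $\kappa\in\{0,\infty\}$, so this contains the criterion of~\cite{OW14b}. We also construct, in every dimension, a computable rotation for which Positivity and Ultimate Positivity are decidable for all templates (Theorem~\ref{th:computable}). Finally, the method applies to arbitrary semi-algebraic predicates on the variables of a loop; see Section~\ref{sec:ext}.

\paragraph{Related Work}
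Bell and Gerhold~\cite{BG} showed that the set of indices where an \lrs{} is positive has a density, and Kelmendi~\cite{Kel} showed how to compute it. These results concern the case $\kappa=0$. The paper~\cite{AKKOW} exhibits an \lrs{} with repeated roots whose positive terms are infinite in number but have unbounded gaps, and so defeat the method of almost periodic words. Shrinking regions are the mechanism behind that example. For diagonalisable loops, full model checking reduces to Positivity of simple \lrs~\cite{KKNOW}. An earlier conditional result in a similar spirit to Theorem~\ref{th:cond} is that of Luca, Ouaknine and Worrell~\cite{LOW}, who derived decidability of the Skolem Problem from a Cram\'er-type conjecture.

Our zero--one law belongs to the line of Khintchine's theorem and its inhomogeneous, multiplicative and quantitative forms, due to Sz\"usz, Gallagher and Schmidt; see~\cite{Har}. Michaud and Ram\'irez~\cite{MR} treat moving intervals under an extra divergence assumption. Bounding overlaps by greatest common divisors, and discarding integers with too many divisors, are familiar devices in that subject, and we claim no novelty for them. We observe that they need nothing of the regions beyond a bound on their one-dimensional sections. The shape of the volume asymptotics comes from Comte, Lion and Rolin~\cite{CLR}. Exponents of this type are usually obtained by resolving singularities, whereas we use only quantifier elimination. Recent work on irrationality exponents of logarithms~\cite{Chu} supports Lang's principle, but does not reach the precision of our conjecture. None of the 2026 results is used in our proofs.

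\paragraph{Organisation}
Section~\ref{sec:defs} defines templates and targets, states the conjecture and sketches the proof. The zero--one law is proved in Section~\ref{sec:metric}. Section~\ref{sec:counter}, which can be read independently, shows its limits. Theorems~\ref{th:main} and~\ref{th:cond} are proved in Section~\ref{sec:decide}, and Theorem~\ref{th:alg} in Section~\ref{sec:alg}. Section~\ref{sec:ext} treats temporal properties and parameters. The facts (S1)--(S5) about semi-algebraic sets that we use are stated in the appendix.

\section{Negative regions of linear recurrence sequences}\label{sec:defs}

An \lrs{} is a sequence of rationals satisfying $u_{n+e}=a_1u_{n+e-1}+\cdots+a_eu_n$ with rational $a_i$. After removing finitely many terms we may assume $a_e\ne0$. The sequence then has a unique expression $u_n=\sum_iC_i(n)\Lambda_i^n$, with distinct nonzero algebraic $\Lambda_i$ and nonzero polynomials $C_i$ with algebraic coefficients.

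For $z\in\T^d$, $n\in\N$ and $a\in\Z^d$ write $z^n=(z_1^n,\ldots,z_d^n)$ and $z^a=\prod_jz_j^{a_j}$. We call $z$ \emph{independent} if $z^a\neq1$ for all $a\ne0$. The Haar probability measure on $\T^d$ is denoted by $\mu$.

\begin{definition}[Template]
A template of dimension $d\ge1$ is an expression~\eqref{eq:template} in which $K\ge0$, the numbers $\rho_1>\cdots>\rho_K>0$ are algebraic, and each
\[
F_k(t,z)=\sum_{a\in\Z^d}p_{k,a}(t)\,z^a
\]
is a nonzero finite sum. The $p_{k,a}$ are polynomials with algebraic coefficients and $p_{k,-a}=\overline{p_{k,a}}$, so that $F_k$ is real on $\R\times\T^d$. The \emph{leading part} of $U$ is $F=F_1$, or $F=0$ if $K=0$. Its \emph{negative region} is
\[
S(U)=\{(t,z)\in\R\times\T^d: F(t,z)<0\}.
\]
\end{definition}

\begin{lemma}\label{lem:normal}
Given \lrs{} $u^{(1)},\ldots,u^{(m)}$, one can compute $P\ge1$, an independent algebraic point $\lambda\in\T^d$, and for any $i$ and $r\in\N$ a template $U_{i,r}$, such that $u^{(i)}_{Pn+r}=U_{i,r}(n,\lambda)$ for all $n\in\N$.
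\end{lemma}
\begin{proof}
Let $\Gamma$ be the group generated by the numbers $\Lambda/|\Lambda|$, where $\Lambda$ ranges over the characteristic roots. A basis for the multiplicative relations among these generators is computable~\cite{Mas}. From it we obtain the order $P$ of the torsion subgroup of $\Gamma$, and a basis $\lambda_1,\ldots,\lambda_d$ of the free group $\{\gamma^P:\gamma\in\Gamma\}$. If that group is trivial, put $d=1$ and $\lambda_1=(3+4\ii)/5$.

Every root satisfies $\Lambda^P=|\Lambda|^P\lambda^a$ for a computable $a\in\Z^d$. Substitute $Pn+r$ in the exponential polynomial and collect terms by modulus. Distinct pairs $(\rho,a)$ give distinct numbers $\rho\lambda^a$. Since the sequence is real, uniqueness of the expression gives $p_{k,-a}=\overline{p_{k,a}}$.
\end{proof}

\subsection{Targets and typical points}

A \emph{target} is a semi-algebraic set $S\subseteq\R\times\T^d$. It is \emph{rational} if it is given by a first-order formula with integer coefficients. Such formulas can define real algebraic constants, so $S(U)$ is rational. We write
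\[
S_t=\{z:(t,z)\in S\},\qquad v_S(t)=\mu(S_t),\qquad \Psi_S(N)=\sum_{n=1}^Nv_S(n).
\]
A point $z$ \emph{hits} $S$ at time $n\ge1$ if $z^n\in S_n$. The number of hits up to time $N$ is $R_S(z,N)$.

\begin{definition}[Typical point]
A point $z\in\T^d$ is typical if, for every rational target $S$, it hits $S$ infinitely often exactly when $\sum_nv_S(n)=\infty$.
\end{definition}

A typical point is independent, since a relation $z^a=1$ confines the orbit to a null target.

\begin{conjecture}\label{conj}
Every independent algebraic point $\lambda\in\T^d$ is typical.

\emph{Effective form:} in addition, from $\lambda$ and a rational target $S$ with $\sum_nv_S(n)<\infty$ one can compute an upper bound on the times at which $\lambda$ hits $S$.
\end{conjecture}

\begin{example}
The counter-example of~\cite{AKKOW} is $u_n=1-n+n\cos n\theta$. The region where it is positive has measure $\sim\sqrt2/(\pi\sqrt n)$. Theorem~\ref{th:main}, applied to $-u$, has $\kappa=1/2$. For almost every $\theta$ there are $\sim(2\sqrt2/\pi)\sqrt N$ positive terms up to $N$.
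\end{example}

\subsection{Proof Sketch}

The argument has three parts.

(\textbf{a}) The volume $v_S(t)$ is not a semi-algebraic function of $t$, so we cannot ask Tarski's algorithm whether $\sum_n v_S(n)$ converges. We replace each of the $d$ integrations by the area of the largest rectangle under the graph. This operation is first-order definable, and loses only a logarithmic factor. The resulting function behaves like $t^{-\kappa}$, and the series diverges exactly when $\kappa\le1$.

(\textbf{b}) Once $z^n$ is known, $z^m$ is still spread over a grid with $n/\gcd(n,m)$ points in each direction. The sets $S_m$ meet every coordinate circle in boundedly many arcs, so they contain about the right proportion of this grid, whatever their shape. Hits at different times are therefore nearly uncorrelated, and a second moment computation counts them.

(\textbf{c}) The terms with $k\ge2$ in a template matter only when the leading part is very small. That event lies in a target of summable volume, so a typical point meets it only finitely often.

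\section{Almost every rotation is typical}\label{sec:metric}

The exponent $\kappa(S)$ of a target is defined in Proposition~\ref{prop:kappa}. This section proves the following.

\begin{theorem}\label{th:metric}
Let $S$ be a target. If $\kappa(S)>1$, almost every $z$ hits $S$ finitely often. If $\kappa(S)\le1$, then $\Psi_S(N)\to\infty$ and $R_S(z,N)\sim\Psi_S(N)$ for almost every $z$. In particular almost every point of $\T^d$ is typical.
\end{theorem}

\subsection{The volume of a target}

We use a semi-algebraic bijection $\phi:[0,1)\to\T$. Run once round the boundary of the square $[-1,1]^2$ at constant speed, and project radially to the circle. The Haar measure pulls back to a density between $2/\pi$ and $4/\pi$, and so between $1/2$ and $2$. We apply $\phi$ to tuples coordinatewise.

\begin{lemma}\label{lem:width}
Let $(S_p)_{p\in\R^k}$ be a semi-algebraic family of subsets of $\T^d$. There are a semi-algebraic function $w:\R^k\to[0,1]$ and an integer $B\ge1$ such that, for all $p$ and all $0<\epsilon\le1/e$,
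\begin{equation}\label{eq:width}
2^{-d}w(p)\le\mu(S_p)\le\bigl(2B\log(1/\epsilon)\bigr)^d\,\bigl(w(p)+d\epsilon\bigr).
\end{equation}
If the family is given by a formula with integer coefficients, then $B$ and a formula for $w$ are computable.
\end{lemma}
\begin{proof}
Let $f_0(p,x_1,\ldots,x_d)$ be the indicator function of $\phi^{-1}(S_p)\subseteq[0,1)^d$. For $1\le j\le d$, let $f_j(p,x_{j+1},\ldots,x_d)$ be the supremum of $s(\beta-\alpha)$ over all $0\le s\le1$ and $0\le\alpha\le\beta\le1$ such that
\[
f_{j-1}(p,x,x_{j+1},\ldots,x_d)\ge s\quad\text{for all }x\in(\alpha,\beta).
\]
By (S1) these functions are semi-algebraic, with computable formulas. Put $w=f_d$. By (S2) there is a $B$ such that each set $\{x\in[0,1): f_{j-1}\ge s\}$ has at most $B$ components, for all $j$ and all values of the other variables. This is a first-order property of $B$, so $B$ can be found by search.

For $s>0$, each component has length at most $f_j/s$. The set therefore has measure at most $\min(1,Bf_j/s)$. Integrating over $s\in(0,1]$ gives the second inequality in
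\[
f_j\le\int_0^1f_{j-1}\,dx_j\le\epsilon+Lf_j,\qquad L=B\log(1/\epsilon)\ge1,
\]
and the first is clear from the definition. Let $I_j$ be the integral of $f_j$ over $x_{j+1},\ldots,x_d$. Then $I_j\le I_{j-1}\le\epsilon+LI_j$, whence $w=I_d\le I_0\le L^d(w+d\epsilon)$. Finally $2^{-d}I_0\le\mu(S_p)\le2^dI_0$.
\end{proof}

\begin{proposition}\label{prop:kappa}
Let $S$ be a target. Either $v_S(t)=0$ for all large $t$, and we put $\kappa(S)=\infty$, or
\[
v_S(t)\sim c\,t^{-\kappa}(\log t)^b
\]
for some $c>0$, $\kappa=\kappa(S)\in\Q_{\ge0}$ and $b\in\{0,\ldots,d\}$. Thus $\sum_nv_S(n)$ diverges if and only if $\kappa(S)\le1$.

If $S$ is rational, then $\kappa(S)$ is computable. If moreover $\kappa(S)>1$, then for any rational $\delta>0$ one can compute $N$ with $\sum_{n\ge N}v_S(n)<\delta$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:width} to $(S_t)_t$. If $w$ vanishes for large $t$, then so does $v_S$, by letting $\epsilon\to0$ in~\eqref{eq:width}. Otherwise $w(t)\sim c't^{-\kappa}$ with $c'>0$ and $\kappa\in\Q_{\ge0}$, by (S3). Taking $\epsilon=w(t)/e$ gives
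\[
t^{-\kappa}\ll v_S(t)\ll t^{-\kappa}(\log t)^d.
\]
Together with (S4) this yields the asymptotic formula, with the same $\kappa$ and with $0\le b\le d$.

For rational $S$, first decide whether $w$ vanishes for large $t$. If it does not, enumerate the fractions $p/q\ge0$ until $w(t)^qt^p$ has a finite nonzero limit. Both tests are first-order. If $\kappa(S)>1$, choose a rational $s$ with $1<s<\kappa(S)$, and search for $t_0\ge3$ such that $w(t)\le t^{-s}$ for all $t\ge t_0$. With $\epsilon=t^{-s}$ we obtain
\[
v_S(t)\le(d+1)(2Bs\log t)^d\,t^{-s}\qquad(t\ge t_0),
\]
which is an explicit summable bound.
\end{proof}

\subsection{Overlaps}

Fix a target $S$, and write $v_n=v_S(n)$ and $E_n=\{z:z^n\in S_n\}$. The map $z\mapsto z^n$ preserves $\mu$, so $\mu(E_n)=v_n$. By (S2) there is a $B$ such that, whenever we fix $t$ and all coordinates of $z$ but one, the section of $S$ is a union of at most $B$ disjoint arcs. Points and the whole circle count as arcs.

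\begin{lemma}\label{lem:overlap}
For all $m,n\ge1$,
\[
|\mu(E_n\cap E_m)-v_nv_m|\le dB\,v_n\,\frac{\gcd(n,m)}{n}.
\]
\end{lemma}
\begin{proof}
Let $q=n/\gcd(n,m)$, and let $G_q\subseteq\T$ be the group of $q$-th roots of unity. For functions on $\T^d$, let $M_j$ be the operator that averages over $G_q$ in the $j$-th coordinate, and let $H_j$ be the one that averages over $\T$. An arc of measure $\ell$ contains between $q\ell-1$ and $q\ell+1$ points of any coset of $G_q$. Hence $\|(M_j-H_j)\one_{S_m}\|_\infty\le B/q$. The operators commute and do not increase the supremum norm. Replacing them one at a time, we get
\begin{equation}\label{eq:grid}
\|M_1\cdots M_d\,\one_{S_m}-v_m\|_\infty\le dB/q.
\end{equation}

For $\zeta\in G_n^d$, the substitution $z\mapsto\zeta z$ preserves $\mu$ and $z^n$, and multiplies $z^m$ by $\zeta^m$. As $\zeta$ ranges over $G_n^d$, the point $\zeta^m$ ranges uniformly over $G_q^d$. Averaging over $\zeta$ gives
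\[
\mu(E_n\cap E_m)=\int\one_{S_n}(z^n)\,(M_1\cdots M_d\,\one_{S_m})(z^m)\,d\mu(z).
\]
Now apply~\eqref{eq:grid}.
\end{proof}

Let $\tau(n)$ be the number of divisors of $n$.

\begin{lemma}\label{lem:variance}
For every finite set $A$ of positive integers, the variance of $\sum_{n\in A}\one_{E_n}$ is at most $(1+2dB)\sum_{n\in A}v_n\tau(n)$.
\end{lemma}
\begin{proof}
The diagonal terms contribute at most $\sum_{n\in A}v_n$. For the pairs $m<n$ use Lemma~\ref{lem:overlap}, together with
\[
\sum_{m\le n}\frac{\gcd(n,m)}n\le\sum_{g\mid n}\frac ng\cdot\frac gn=\tau(n).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{th:metric}}

If $\kappa>1$, then $\sum_n\mu(E_n)<\infty$ and the Borel--Cantelli lemma applies. Suppose $\kappa\le1$, and write $\Psi=\Psi_S(N)$. We claim that, for some $\eta>0$,
\begin{equation}\label{eq:L1}
\int|R_S(z,N)-\Psi|\,d\mu(z)\ll\Psi^{1-\eta}.
\end{equation}

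If $\kappa<1$, then $\Psi\gg N^{1-\kappa}$, while $\tau(n)\ll n^{(1-\kappa)/2}$. By Lemma~\ref{lem:variance} the variance of $R_S(\cdot,N)$ is $O(\Psi^{3/2})$, and~\eqref{eq:L1} follows by Cauchy--Schwarz.

If $\kappa=1$, then $\Psi\asymp(\log N)^{b+1}$. The mean value $\log n$ of $\tau(n)$ is now too large when $b=0$, so we set aside the integers responsible for it. Let
\[
A=\{n:\tau(n)\le(\log n)^{9/10}\}.
\]
We use the standard estimate $\sum_{n\le x}\tau(n)^{1/2}\ll x(\log x)^{\sqrt2-1}$; see~\cite[Chapter~0]{HT}. Since $\sqrt2-1-9/20<-1/30$, only $O(x(\log x)^{-1/30})$ integers of $(x,2x]$ lie outside $A$. Summing over dyadic intervals, with $v_n\ll n^{-1}(\log n)^b$, gives
\[
\sum_{n\le N,\ n\notin A}v_n\ll(\log N)^{b+1-1/30}\ll\Psi^{1-1/(30b+30)}.
\]
The indices outside $A$ contribute at most twice this to the left side of~\eqref{eq:L1}. By Lemma~\ref{lem:variance}, the number of hits at indices $n\le N$ in $A$ has variance
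\[
\ll\Psi\,(\log N)^{9/10}\ll\Psi^{19/10}.
\]
So these indices contribute $O(\Psi^{19/20})$, and the claim is proved.

Let $N_k$ be the least $N$ with $\Psi_S(N)\ge k^{2/\eta}$. By~\eqref{eq:L1},
\[
\sum_k\int\Bigl|\frac{R_S(z,N_k)}{\Psi_S(N_k)}-1\Bigr|\,d\mu(z)\ll\sum_kk^{-2}<\infty.
\]
Hence $R_S(z,N_k)/\Psi_S(N_k)\to1$ for almost every $z$. Since $v_n\le1$, we have $\Psi_S(N_{k+1})/\Psi_S(N_k)\to1$. Both $R_S$ and $\Psi_S$ are nondecreasing in $N$, so the convergence holds along all $N$. The last assertion of the theorem follows because there are countably many rational targets. \qed

\section{Two counter-examples}\label{sec:counter}

\paragraph{Independence does not suffice.}
Let $z=e^{2\pi\ii\theta}$, and let $\|x\|$ be the distance from $x$ to $\Z$. For an integer $k\ge1$, the target
\[
k\,t^2(1-\re z)<1
\]
has $\kappa=1$. We have $8\|n\theta\|^2\le1-\re z^n\le20\|n\theta\|^2$. So $z$ hits all of these targets infinitely often if and only if $\liminf n\|n\theta\|=0$. A badly approximable $\theta$ is thus not typical. Neither is a Liouville number, which hits the target $t^4(1-\re z)<1$, of exponent $2$, infinitely often.

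This shows that a proof of Conjecture~\ref{conj} must use algebraicity, and that it would yield unbounded partial quotients for $\theta$. In the same way, the targets $kt^2(1-\re z_1)(1-\re z_2)<1$ show that it would yield Littlewood's conjecture for the arguments of independent algebraic points of $\T^2$.

\paragraph{The law fails for two positions.}
One might expect divergent volume to force hits in any semi-algebraic setting. It does not. For $1\le n\le m$, let $S_{n,m}$ be the set of $(x,y)\in\T^2$ with $\re x,\re y>0$ and
\[
|\im x|,\ |\im y|\le\tfrac12m^{-1/3},\qquad 2<m\im x-n\im y<4.
\]

\begin{proposition}
We have $\sum_{n\le m}\mu(S_{n,m})=\infty$, but $(z^n,z^m)\notin S_{n,m}$ for every $z\in\T$ and all $n\le m$.
\end{proposition}
\begin{proof}
Let $m\ge64$. For each $y$ with $\re y>0$ and $|\im y|\le\frac14m^{-1/3}$, the admissible values of $\im x$ fill an interval of length $2/m$. So $\mu(S_{n,m})\gg m^{-4/3}$, and the sum over all pairs diverges.

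Suppose that $z=e^{\ii\theta}$ and $(z^n,z^m)\in S_{n,m}$. Write $n\theta=\alpha+2\pi l$ and $m\theta=\beta+2\pi l'$, with $l,l'\in\Z$ and $|\alpha|,|\beta|<\pi/2$. For $|s|\le1/2$ we have $|\arcsin s-s|\le|s|^3$. Hence $m\alpha-n\beta$ is within $1/4$ of $m\sin\alpha-n\sin\beta$, and lies strictly between $1$ and $5$. But $m\alpha-n\beta=2\pi(nl'-ml)$ is a multiple of $2\pi$.
\end{proof}

Theorem~\ref{th:metric} says that no such hidden integrality constraint exists for a single index.

\section{Deciding positivity}\label{sec:decide}

We first show that only the leading part of a template matters.

\begin{lemma}\label{lem:leading}
Given a template $U$ with leading part $F$, one can compute a rational target $T(U)$ with $\kappa(T(U))\ge2$, and $n_0\ge1$, such that for all $z\in\T^d$ and $n\ge n_0$,
\[
z^n\notin T(U)_n\quad\Longrightarrow\quad\sgn U(n,z)=\sgn F(n,z^n).
\]
\end{lemma}
\begin{proof}
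If $K=0$, take the empty target. Otherwise apply Lemma~\ref{lem:width} to the family $\{z:|F(t,z)|<y\}$, with parameters $t$ and $y$, obtaining $w(t,y)$. For large $t$ the function $F(t,\cdot)$ is a nonzero trigonometric polynomial, so its zero set is null. By the left inequality in~\eqref{eq:width}, $w(t,y)\to0$ as $y\to0^+$. Thus
\[
y(t)=\sup\{y\in(0,1]: w(t,y')\le t^{-2}\text{ for all }0<y'\le y\}
\]
is a positive semi-algebraic function for large $t$. By (S3), $y(t)>t^{-A}$ for some $A\in\N$ and all large $t$. The right inequality in~\eqref{eq:width} shows that
\[
T(U)=\{(t,z): t^A|F(t,z)|<1\}
\]
has exponent at least $2$. We find such an $A$ by search, using Proposition~\ref{prop:kappa}.

Each $|F_k(n,\cdot)|$ is bounded on $\T^d$ by an explicit polynomial in $n$. So we can compute $n_0$ beyond which $\sum_{k\ge2}(\rho_k/\rho_1)^n|F_k(n,z^n)|<n^{-A}$ for all $z$. The conclusion follows.
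\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $S=S(U)$ and $\kappa(U)=\kappa(S)$, which is computable by Proposition~\ref{prop:kappa}. Almost every $z$ hits $T(U)$ finitely often. For these $z$, the number of $n\le N$ with $U(n,z)<0$ is $R_S(z,N)+O(1)$. Now apply Theorem~\ref{th:metric}, and sum the asymptotic formula of Proposition~\ref{prop:kappa}.
\end{proof}

\subsection{Description of the algorithm}

Given an \lrs{} $u$, compute $P$, $\lambda$ and templates $U_0,\ldots,U_{P-1}$ with $u_{Pn+r}=U_r(n,\lambda)$, as in Lemma~\ref{lem:normal}. Compute the exponents $\kappa(U_r)$. Declare $u$ \textbf{ultimately positive} if and only if all of them exceed $1$.

This procedure always halts, and it does not look at the value of $\lambda$ once the templates are known. Only its correctness depends on the conjecture.

\begin{proof}[Proof of Theorem~\ref{th:cond}]
By the conjecture $\lambda$ is typical, so it hits each $T(U_r)$ finitely often. By Lemma~\ref{lem:leading}, $U_r(n,\lambda)<0$ for infinitely many $n$ if and only if $\lambda$ hits $S(U_r)$ infinitely often. This holds if and only if $\kappa(U_r)\le1$. So the algorithm is correct.

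For Positivity, answer \textbf{no} if some $\kappa(U_r)\le1$. Otherwise each target $S(U_r)\cup T(U_r)$ has summable volumes, and the effective form bounds its hitting times. Beyond these bounds and the thresholds of Lemma~\ref{lem:leading}, all terms are nonnegative. Check the remaining terms directly.
\end{proof}

\subsection{Effectiveness}

The effective form of the conjecture also has an unconditional counterpart. The proof follows the construction of a computable absolutely normal number in~\cite{BF}.

\begin{theorem}\label{th:computable}
For every $d$ there is a computable typical point $z\in\T^d$ whose hitting times can be effectively bounded for every rational target of summable volume. For this $z$, Positivity and Ultimate Positivity of $n\mapsto U(n,z)$ are decidable, the template $U$ being the input.
\end{theorem}
\begin{proof}
The measure of a semi-algebraic subset of $\T^d$ given by a formula can be approximated to any precision: its boundary is null, so it suffices to count the cells of finer and finer grids that lie inside it and outside it.

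Enumerate the rational targets as $S^1,S^2,\ldots$. We define semi-algebraic sets $X_{i,j}$, for $i\ge1$ and $j\ge0$, with $\mu(X_{i,j})<2^{-i-j-2}$.
\begin{itemize}
\item $X_{i,0}$ is the zero set of the $i$-th nonzero real trigonometric polynomial with algebraic coefficients.
\item If $\kappa(S^i)>1$, compute $N_{i,1}<N_{i,2}<\cdots$ such that the volumes of $S^i$ from time $N_{i,j}$ on sum to less than $2^{-i-j-2}$. For $j\ge1$, $X_{i,j}$ is the set of points that hit $S^i$ at a time in $[N_{i,j},N_{i,j+1})$.
\item If $\kappa(S^i)\le1$ and $j\ge1$, then $X_{i,j}$ is the set of points that do not hit $S^i$ at any time in $[j,M]$. By Theorem~\ref{th:metric}, a search finds an $M$ for which the measure is small enough.
\end{itemize}
The closure of $X_{i,j}$ has the same measure, so we can find an open semi-algebraic neighbourhood $O_{i,j}$ of $X_{i,j}$ satisfying the same bound. The union $O$ of these sets has measure at most $1/2$, and $\mu(O\cap Q)$ is computable for each dyadic box $Q$.

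If $\mu(O\cap Q)<\mu(Q)$, then the same strict inequality holds for one of the $2^d$ dyadic sub-boxes of $Q$, and we can find such a sub-box. Starting from $\T^d$ we obtain nested closed boxes converging to a computable point $z$. None of them is contained in the open set $O$, so $z\notin O$.

By construction $z$ is typical, and $N_{i,1}$ bounds its hitting times for $S^i$ when $\kappa(S^i)>1$. For fixed $n$, the function $U(n,\cdot)$ is either identically zero or nonzero at $z$, so the sign of $U(n,z)$ is computable. The proof of Theorem~\ref{th:cond} now applies.
\end{proof}

\section{Algebraic rotations}\label{sec:alg}

In this section we prove Theorem~\ref{th:alg}. Let $\lambda\in\T^d$ be algebraic and independent. We use two classical results.

The first is a consequence of the bounds on sums of $S$-units of Evertse and of van der Poorten and Schlickewei; see~\cite[Theorem~6]{FH}. Let $G_n$ be a nonzero exponential polynomial with algebraic coefficients. Suppose that its roots are algebraic integers, that no quotient of two of them is a root of unity, and that their largest modulus is $D>1$. Then for every $\epsilon>0$ we have $|G_n|\ge D^{(1-\epsilon)n}$ for all large $n$. If $F\neq0$ is the leading part of $U$, this applies to $D^nF(n,\lambda^n)$ for a suitable integer $D\ge2$. Choosing $\epsilon$ small gives
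\begin{equation}\label{eq:samesign}
\sgn U(n,\lambda)=\sgn F(n,\lambda^n)\quad\text{for all large }n.
\end{equation}
This is trivial when $F=0$.

The second is Baker's theorem~\cite{BW}: one can compute an integer $\omega\ge1$ such that $|\lambda^a-1|\ge(2\|a\|_\infty)^{-\omega}$ for all nonzero $a\in\Z^d$. Put
\[
\delta=\frac1{\omega+2},\qquad\kappa_0=\frac\delta{d+2}.
\]

\begin{proposition}\label{prop:baker}
For every target $S$ we have $R_S(\lambda,N)=\int_1^Nv_S(t)\,dt+O(N^{1-\kappa_0})$.
\end{proposition}
\begin{proof}
Let $I$ be an interval of length $M\ge1$, and let $C\subseteq\T^d$ be a product of arcs. By Baker's bound, $\sum_{n\in I}(\lambda^a)^n\ll H^\omega$ whenever $0<\|a\|_\infty\le H$. The Erd\H{o}s--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DT} therefore gives
\[
\#\{n\in I:\lambda^n\in C\}-M\mu(C)\ll M/H+H^{\omega}(\log 2H)^d.
\]
With $H=\lceil M^\delta\rceil$, the error is $O(M^{1-\delta})$, uniformly in $I$ and $C$.

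For large real $x$, consider the semi-algebraic family
\[
Z_x=\{(s,y)\in(1,2]\times[0,1)^d:\phi(y)\in S_{xs}\}.
\]
Cut the cube into $Q^{d+1}$ equal cells, where $Q=\lceil x^{\kappa_0}\rceil$. Each cell corresponds to an interval of length $M=x/Q$ and a product of arcs of measure at most $(2/Q)^d$. By (S5), all but $O(Q^d)$ cells lie either inside or outside $Z_x$. So the number of hits in $(x,2x]$ differs from $\int_x^{2x}v_S$ by
\[
\ll Q^d\cdot MQ^{-d}+Q^{d+1}M^{1-\delta}\ll x/Q+x^{1-\delta}Q^{d+1}\ll x^{1-\kappa_0}.
\]
Now sum over $x=N/2,N/4,\ldots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Let $S=S(U)$. By~\eqref{eq:samesign}, the negative terms are the hits of $S$, with finitely many exceptions.

(i) Each $S_t$ is open. If $\kappa=\infty$, then for large $t$ it is null, and hence empty.

(ii) If $\kappa<\kappa_0$, then the integral in Proposition~\ref{prop:baker} dominates the error term. By Proposition~\ref{prop:kappa} it is asymptotic to $\Psi_S(N)$.

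(iii) The set $S_t$ consists of boundedly many arcs and has measure $\gg t^{-1/2}$. So there is $c>0$ such that, for large $t$, it contains all points of $\T$ within distance $ct^{-1/2}$ of some $\gamma(t)\in\T$. By (S3) we may take $\gamma$ semi-algebraic. Being bounded, it satisfies $\gamma'(t)=O(t^{-1-a})$ for some $a>0$.

Write $\lambda=e^{2\pi\ii\theta}$, and let $p/q$ be a convergent of the irrational number $\theta$. Since $|\theta-p/q|<q^{-2}$, any $q$ consecutive powers of $\lambda$ come within $3\pi/q$ of every point of $\T$. Fix $\epsilon>0$ with $3\pi\sqrt\epsilon<c/2$, and put $N=\lceil\epsilon q^2\rceil$. Choose $n\in[N,N+q)$ with $|\lambda^n-\gamma(N)|\le3\pi/q$. As $q\to\infty$ we have $n\sim\epsilon q^2$, and
\[
|\lambda^n-\gamma(n)|\le3\pi/q+O(qN^{-1-a})=\bigl(3\pi\sqrt\epsilon+o(1)\bigr)\,n^{-1/2}.
\]
So $\lambda^n\in S_n$ for all large $q$.
\end{proof}

\section{Extensions}\label{sec:ext}

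\subsection{Semi-algebraic predicates}

Consider a loop $x\leftarrow Mx$, with $M$ an arbitrary rational matrix and a rational initial vector. Let finitely many semi-algebraic predicates be given by formulas with integer coefficients. The \emph{trace} of the loop is the infinite word whose $n$-th letter records which predicates hold after $n$ steps. By a \emph{local} formula we mean one built from the predicates using Boolean connectives and the operator $\mathsf X$ (next). Local formulas express the occurrence of finite patterns.

\begin{theorem}\label{th:ltl}
Under Conjecture~\ref{conj}, it is decidable whether a given local formula holds at infinitely many positions of the trace. Under the effective form, it is decidable whether the trace satisfies a given formula built from the predicates using Boolean connectives, $\mathsf X$, $\mathsf F$ (eventually) and $\mathsf G$ (always).
\end{theorem}
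\begin{proof}
By (S1), each predicate is a Boolean combination of sign conditions on polynomials. Along the orbit, the values of each polynomial form an \lrs. Let $P$ and $\lambda$ be given by Lemma~\ref{lem:normal} for these sequences.

Fix a local formula and a residue $r$. The truth of the formula at position $Pn+r$ is a Boolean combination of sign conditions on $U_1(n,\lambda),\ldots,U_l(n,\lambda)$, for certain templates $U_i$. Let $S$ be the target defined by the same combination of conditions on their leading parts, and let $T=\bigcup_iT(U_i)$. The volumes of $T$ are summable. By Lemma~\ref{lem:leading} and the conjecture, the formula holds for infinitely many $n$ if and only if $\kappa(S)\le1$. If $\kappa(S)>1$, the effective form applied to $S\cup T$ bounds the last such $n$.

For the second claim, write $\mathsf G$ as $\neg\mathsf F\neg$. By induction we compute, for each formula $\psi$, a threshold $N$, a local formula $\psi'$ equivalent to $\psi$ at all positions from $N$ on, and the truth values of $\psi$ before $N$. Boolean connectives and $\mathsf X$ are immediate. Consider $\mathsf F\psi$. If $\psi'$ holds infinitely often, then $\mathsf F\psi$ is true everywhere. Otherwise we compute $N'\ge N$ from which $\psi'$ is false. Then $\mathsf F\psi$ is false from $N'$ on, and its earlier values are determined by those of $\psi$ before $N'$.
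\end{proof}

The same proof is unconditional if $\lambda$ is replaced by the point of Theorem~\ref{th:computable}, and its first part is unconditional for almost every rotation. We make no claim about the operator ``until''. It relates distant positions, and Section~\ref{sec:counter} shows that volume alone does not govern such relations.

\subsection{Parameters}

Theorem~\ref{th:metric} holds for targets with arbitrary real coefficients. So does Lemma~\ref{lem:leading}, apart from its computability claims. We may therefore fix the degrees of a template, and regard its moduli $\rho_k$ and its coefficients as a vector $p$ of real parameters.

\begin{theorem}\label{th:param}
For any such family $(U_p)$, one can compute a semi-algebraic set $G$ of parameters with the following property. For every $p$ and almost every $z\in\T^d$, the sequence $U_p(n,z)$ is ultimately nonnegative if and only if $p\in G$.
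\end{theorem}
\begin{proof}
The leading part of $U_p$ is the first $F_k$ that is not identically zero, and it is selected by a semi-algebraic condition on $p$. So the negative regions form a semi-algebraic family with parameters $(p,t)$. Let $w(p,t)$ be given by Lemma~\ref{lem:width}. By the proof of Proposition~\ref{prop:kappa}, $\kappa(U_p)>1$ if and only if $t\,w(p,t)\to0$ as $t\to\infty$. This first-order condition defines $G$, and we conclude as in the proof of Theorem~\ref{th:main}.
\end{proof}

\appendix
\section{Semi-algebraic sets}

We identify $\T^d$ with a subset of $\R^{2d}$. A function is semi-algebraic if its graph is. A semi-algebraic family consists of the fibres of one semi-algebraic set. For (S1)--(S3) see~\cite{BCR}.

\begin{enumerate}
\item[(S1)] (Tarski.) Any set defined by a first-order formula over $(\R,+,\cdot,<)$ is semi-algebraic. For formulas with integer coefficients, quantifiers can be eliminated effectively and truth is decidable.

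\item[(S2)] The number of connected components of the members of a semi-algebraic family is bounded.

\item[(S3)] A semi-algebraic function of one real variable $t$ is given, for large $t$, by a convergent Puiseux series in $1/t$. In particular it is either eventually zero or asymptotic to $ct^q$ with $c\ne0$ and $q\in\Q$. One can choose a point semi-algebraically from each nonempty member of a semi-algebraic family.

\item[(S4)] (Comte, Lion and Rolin~\cite{CLR}.) Let the members of a semi-algebraic family have dimension at most $d$ and finite $d$-dimensional volume. Then this volume is a polynomial in finitely many globally subanalytic functions of the parameters and their logarithms. A globally subanalytic function of one variable also has a convergent Puiseux expansion at infinity. So with one parameter $t$, the volume is, for large $t$, a polynomial in $\log t$ whose coefficients are convergent Puiseux series in $1/t$. Hence it is either eventually zero or asymptotic to $ct^q(\log t)^b$ with $c>0$, $q\in\Q$ and $b\in\N$.

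\item[(S5)] The boundary of a semi-algebraic subset of a unit cube in $\R^k$ has dimension less than $k$, and in particular is null. It meets $O(Q^{k-1})$ of the $Q^k$ closed cells of the grid of mesh $1/Q$, with a constant that is uniform over any semi-algebraic family~\cite[Chapter~5]{YC}.
\end{enumerate}

\end{document}
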